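# Gas ejection at lattice crossings in a coupled map lattice for astronomical spiral patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

In Nozawa's coupled map lattice (CML) for self-gravitating gas, grand design spirals start from gas ejected by a central star. This ejection was found in simulations and has been described as chaotic. We derive it from the equations of the CML for every star mass $M<1$ in lattice units, which is the whole range below period doubling. We construct steady four-cell stars at every height between two lattice rows and prove that they are stable. A slowly spinning star at rest never ejects gas, and neither does a drifting mirror-symmetric star. A star with both spin $\ell$ and a slow drift must eject gas, and it first does so at a distance of order $|\ell|$ from a lattice row. The ejection therefore needs no instability of the star, and it depends on the motion of the star relative to the lattice. We also show that a fully contracted spinning star emits two opposite, prograde and bound streams, and we compute their masses.

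## 1. Introduction

A coupled map lattice (CML) describes a spatially extended phenomenon by a few maps, called procedures, applied in turn to fields on a lattice [1]. Nozawa [2] built a CML for cold self-gravitating gas from two procedures, gravitational interaction and advection. In her simulations the gas collapses into a central star of four cells. When its mass is just below one, the star contracts to two cells and ejects gas about every 540 steps, and each ejection is followed by a two-armed spiral. She linked the contraction to the movement of the star and the ejection to its spin, and suggested that the process also occurs in real galaxies and disks.

Two later papers continue this work. In [3] the arms are analysed as traffic jams, the ejection is described as chaotic, and a dynamical theory of the star is left open. In [4] the model is extended to dusty gas. That paper also reports that a star of two clumps obeys a map similar to the logistic map, and that gas is ejected partway through its period-doubling cascade. However, the cascade starts at mass one (Section 3.1), so it does not explain the lighter star of [2]. To our knowledge, no proof of the stability of that star, of its ejection, or of the timing has been given.

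In this paper we prove all three for the first ejection of an isolated star, for every mass $0<M<1$ and without changing the model. First, the star follows a stable steady state while it drifts between two lattice rows. Second, its spin forces it to eject gas shortly before its center of gravity reaches a row. Third, the ejection disappears if the drift is removed, or if the star is made mirror symmetric and hence spinless.

These results turn the ejection observed in [2] into a theorem, and they also change its interpretation. An arbitrarily small uniform velocity turns a star that never ejects gas into one that does. Grid methods are known to have errors that depend on the bulk velocity [5,6]. Here that dependence causes the phenomenon itself. We do not prove the later winding of the ejected gas into arms, for which the evidence remains the simulations of [2,3].

Section 2 states the model, and Section 3 constructs the steady star. Section 4 proves the ejection theorem. Section 5 treats the star without spin and the two streams. Section 6 gives a summary and a comparison with the published simulations. The longer calculations are in the appendices.

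## 2. Model

### 2.1 Lattice and field variables

We label cells by $r=(x,b)$, with column $x\in\mathbb Z+\frac12$ and row $b\in\mathbb Z$. The lattice is unbounded, which agrees with [2] until gas reaches the boundary.

Let $m_r$ be the fraction of the total mass in cell $r$. Let $u_r=(u_x,u_y)$ be its velocity after the gravitational procedure, in cells per step. The only parameter is the mass in lattice units, which is $M=\gamma\tau_g\tau_a m_G$ in the notation of [2]. We put

$$\kappa=2^{-3/2},\qquad K=\tfrac12(1+\kappa)M,\qquad \beta=\sqrt K,\qquad f(w)=w-w^2 .$$

### 2.2 Procedures and time evolution

It is convenient to write mass-weighted sums as expectations. Choose a cell $R$ with probability $m_R$, and call $Z=R+u_R$ its landing point. Round the two coordinates of $Z$ independently to neighboring lattice values, giving a cell $R'$ with $\mathrm E[R'\mid R]=Z$. This is the lever rule of [7]. Advection followed by gravity is then the deterministic map

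$$m'_r=\Pr(R'=r),\qquad u'_r=\mathrm E[u_R\mid R'=r]+M\sum_{s\ne r}m'_s\frac{s-r}{|s-r|^3}. \tag{1}$$

Momentum and angular momentum are conserved [2, Appendix C]. Thus the *drift* and the *spin*,

$$(U,V)=\mathrm E u,\qquad \ell=\operatorname{Cov}(x,u_y)-\operatorname{Cov}(b,u_x),$$

are constant. The center of gravity $(X,Y)=\mathrm ER$ moves by $(U,V)$ in each step.

### 2.3 Central star

A four-cell star occupies the block $Q=\{\pm\frac12\}\times\{0,1\}$. A step is *confined* if all its landing points lie in the square $[-\frac12,\frac12]\times[0,1]$, so that the gas stays in $Q$.

As in [2], the star will drift almost parallel to the columns. We say that it *ejects gas* when mass appears outside the two columns $x=\pm\frac12$. Passing into the next row, as any drifting star must, does not count as ejection.

Let $q_b$ be the mass of row $b$. For a star in $Q$ we have $q_1=Y$ and $q_0=1-Y$, and we write $\rho=Y(1-Y)$. In each row define

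$$\xi_b=\mathrm E[x|b],\quad F_b=\mathrm E[u_x|b],\quad \eta_b=\mathrm E[u_y|b],\quad \Theta_b=\operatorname{Cov}(x,u_y|b),$$

and the horizontal contraction rate $w_b=u_x(-\frac12,b)-u_x(\frac12,b)$. The star is determined by $X,Y,U,V,\ell$ and the six internal variables

$$\zeta=(h,w_0,w_1,\xi,F,\Delta),$$

where $h=\eta_0-\eta_1$, $\xi=\xi_1-\xi_0$, $F=F_1-F_0$ and $\Delta=\Theta_1-\Theta_0$.

## 3. Steady central star

### 3.1 Mirror-symmetric motion

Consider gas in the two columns that is symmetric under $x\mapsto-x$. Then $u_x=-w_bx$ in row $b$, and the gas stays in the columns if $0\le w_b\le2$. For gas leaving row $c$ we have $\mathrm E[x'u_x]=-f(w_c)/4$. The two roundings are independent, so (1) gives

$$w'_b=\sum_cP_{bc}f(w_c)+k'_b,\qquad k_b=M\sum_c\frac{q_c}{(1+(b-c)^2)^{3/2}}. \tag{2}$$

Here $P_{bc}$ is the fraction of the new row $b$ that came from row $c$.

For a single row, (2) becomes $w'=f(w)+M$, a two-clump map of the kind reported in [4]. Its fixed point $\sqrt M$ has multiplier $1-2\sqrt M$, so period doubling starts at $M=1$.

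Now take a confined step in $Q$ with $V=0$. The lower row rises at speed $Yh$ and the upper row sinks at speed $(1-Y)h$. Hence

$$P_{bc}=(1-h)\delta_{bc}+hq_c,\qquad h'=f(h)+K. \tag{3}$$

The second equation follows from $\operatorname{Cov}(u_y,b')=\operatorname{Cov}(u_y,b)+\operatorname{Var}u_y=-\rho f(h)$, because gravity adds $K$ to $h$.

### 3.2 Steady solutions

Write $\bar w=q_0w_0+q_1w_1$ and $e=w_1-w_0$.

**Lemma 1.** *Let $0<M<1$. Equations (2) and (3) have a fixed point $\zeta_*(Y)=(\beta,w_0,w_1,0,0,0)$ that is smooth in $Y\in[0,1]$. It satisfies $0<w_b<1$, with $w_0=\sqrt M$ at $Y=0$, and*

$$e(1-2Y)\le0,\qquad |e|\le\beta|1-2Y|,\qquad 0.96\beta\le\bar w\le1.22\beta. \tag{4}$$

*Proof.* Here $k_b=M(q_b+\kappa q_{1-b})<1$. With $h=\beta$, the fixed point equations are

$$\beta w_b+(1-\beta)w_b^2=k_b+\nu,\qquad \nu=\beta\,\mathrm Ef(w).$$

For $\nu\ge0$, let $w_b(\nu)$ be the positive root of the first equation. Averaging over $b$ shows that the second is then equivalent to $\mathrm Ew^2=\mathrm Ek$.

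At $\nu=0$ we have $w_b<1$, and therefore $w_b^2<k_b$. Also, $\mathrm Ew^2$ has positive derivative in $\nu$ and is unbounded. So there is exactly one solution $\nu>0$, and it is smooth in $Y$. At $Y=0$ it gives $w_0^2=M$.

If $w_0\ge1$, then $f(w_0)\le0$, and (2) gives $w_0\le\beta Y/4+M(1-Y+\kappa Y)<1$. This is a contradiction, and the same argument applies to $w_1$.

Subtracting the equations of the two rows gives

$$e\,[\beta+(1-\beta)(w_0+w_1)]=-M(1-\kappa)(1-2Y).$$

Since $\kappa>\frac13$, we have $M(1-\kappa)\le\beta^2$, which proves the claims on $e$. The bounds on $\bar w$ follow from $\bar w^2=\mathrm Ek-\rho e^2$, together with $\beta^2\le\mathrm Ek\le M$ and $\rho(1-2Y)^2\le\frac1{16}$. ∎

### 3.3 Stability

Put $\varepsilon=(X,U,V/\rho,\ell/\rho)$. The following statement covers all perturbations of the four cells, symmetric or not.

**Proposition 2.** *Let $0<M<1$. Near the curve $\{(\zeta_*(Y),Y,\varepsilon=0):0\le Y\le1\}$, the step is confined and has the form $\zeta'=\Phi(\zeta,Y,\varepsilon)$. The map $\Phi$ is smooth up to and including $Y=0$ and $Y=1$. On the curve, all eigenvalues of $J(Y)=\partial_\zeta\Phi$ lie strictly inside the unit circle.*

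The proof is in Appendices A and B. The range of $M$ is sharp, because $J(0)$ has the eigenvalue $1-2\sqrt M$.

**Corollary 3.** *There is a constant $C=C(M)$ such that the following holds for all small $\delta$. Suppose that $|\zeta^0-\zeta_*(Y^0)|\le\delta$ and that every component of $\varepsilon^t$ has modulus at most $\delta$ for $t\le t_0$. Then all these steps are confined, and $|\zeta^t-\zeta_*(Y^t)|\le C\delta$ for $t\le t_0+1$.*

*Proof.* We use the standard argument for slowly varying systems [8]. The norm $\|z\|_Y^2=\sum_{n\ge0}|J(Y)^nz|^2$ is smooth in $Y$ and uniformly equivalent to the Euclidean norm. In this norm $J(Y)$ contracts by a factor $r_0<1$ that does not depend on $Y$.

In one step $Y$ changes by $|V|\le\delta$. Hence the deviation $E_t=\|\zeta^t-\zeta_*(Y^t)\|_{Y^t}$ satisfies

$$E_{t+1}\le(1+C_1\delta)(r_0E_t+C_1E_t^2+C_1\delta).$$

For small $\delta$, induction gives $E_t=O(\delta)$. ∎

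## 4. Gas ejection from the central star

### 4.1 Dependence on drift and spin

**Theorem 4.** *Let $0<M<1$, and let $\delta>0$ be sufficiently small, depending only on $M$. Suppose that the gas initially lies in $Q$, with*

$$\tfrac14\le Y^0\le\tfrac34,\qquad |\zeta^0-\zeta_*(Y^0)|\le\delta,\qquad |X^0|\le\tfrac12\delta,$$

$$|U|\le\tfrac12\delta|V|,\qquad |V|\le\delta|\ell|,\qquad |\ell|\le\delta^2 .$$

*(a) If $V=0$, the gas stays in $Q$ forever.*

*(b) If $V\ne0$, let $d^t=d^0-|V|t$ be the distance from the center of gravity to the row that it approaches. The gas stays in $Q$ while $d^t\ge4|\ell|/\delta$. The star then ejects gas, and at the first time of ejection*

$$\tfrac12|\ell|\le d^t\le4|\ell|/\delta. \tag{5}$$

*(c) If also $0<|\ell|\le N|V|$, then at some time with $d^t\ge\frac12|\ell|$ the mass outside the two columns is at least $c|\ell|$. Here $c>0$ depends only on $M$, $\delta$ and $N$.*

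The initial states in (b) contain an open set of four-cell states, so no exact symmetry is needed. Part (a) follows directly from Corollary 3, since $U=V=0$ and $\rho\ge\frac3{16}$.

For (b) and (c) we may take $V<0$ by reflection, so that $d^t=Y^t$. We follow the star through three stages. Constants in $O(\delta)$ depend only on $M$.

### 4.2 Quiet drift

Until the row is reached we have $t\le1/|V|$, and hence $|X^t|\le\delta$. While $Y^t\ge4|\ell|/\delta$, we also have $\rho\ge Y^t/4\ge|\ell|/\delta$.

Corollary 3 therefore applies up to the last such time, which we call $t_0$. At that time $Y\le5\delta$, and the star is within $O(\delta)$ of $\zeta_*(0)$.

### 4.3 Contraction

As $Y$ decreases, the upper row empties and the star contracts toward two cells. A contracted star can hold only a small spin. To see this, write

$$\ell=\operatorname{Cov}(x,Z_y)-\operatorname{Cov}(b,Z_x)=\mathrm E[(x-X)Z_y]-\mathrm E[b\,(Z_x-X')].$$

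In a confined step, $Z_y\ge0$, $\mathrm EZ_y=Y'$ and $|Z_x|\le\frac12$. For any mass and any state in $Q$, a confined step therefore requires

$$|\ell|\le(\tfrac12+|X|)\,Y'+(\tfrac12+|X'|)\,Y. \tag{6}$$

This is a precise form of the figure-skater picture in [2].

In our case (6) gives $|\ell|\le(1+2\delta)Y$. So there is a first time $t_1>t_0$ whose step is not confined. Since the step at $t_1-1$ is confined,

$$Y^{t_1+2}\ge\frac{|\ell|}{1+2\delta}-3\delta|\ell|\ge\tfrac12|\ell|. \tag{7}$$

In particular, $|V|/Y\le2\delta$ throughout this stage.

The upper row may now be far from its steady state. Nevertheless, confinement alone controls it well enough. From here on put $w=\sqrt M$.

**Lemma 5.** *For $t_0\le t\le t_1$ the following hold.*

*(i) Each lower cell has mass $\frac12+O(\delta)$ and velocity $(-wx,0)+O(\delta)$.*

*(ii) Each upper cell has mass at least $(\frac12wK-O(\delta))Y$. Its downward speed $s$ satisfies $K-O(\delta)\le s\le1-c_1$, where $c_1=c_1(M)>0$.*

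The proof is in Appendix C.

### 4.4 Ejection

Consider the step at $t_1$. By Lemma 5, the upper cells land at heights strictly between 0 and 1. The lower cells land between the two columns and below height 1.

The total vertical momentum of the lower row is at least $V+(K-O(\delta))Y$, which is positive. Hence at most one lower cell moves downward. Confinement can thus fail in only two ways.

1. An upper cell lands outside the columns. Then gas is ejected at time $t_1+1$.
2. Exactly one lower cell, in column $x_0$, moves downward.

In the second case, look at the cell $(-x_0,-1)$ at time $t_1+1$. It has positive mass, and all of its gas comes from that one lower cell. Its horizontal velocity before gravity is therefore $-wx_0+O(\delta)$. This pointed inward in column $x_0$, but it points outward in column $-x_0$.

Gravity pulls the gas back by only $\frac12\kappa M+O(\delta)$. The remaining outward speed is

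$$\tfrac12\sqrt M\,(1-\kappa\sqrt M)+O(\delta)>0. \tag{8}$$

So gas is ejected at time $t_1+2$. Together with (7), this proves (b).

### 4.5 Ejected mass

Suppose that (c) fails. Then there is a sequence of solutions in which the mass outside the columns is $o(|\ell|)$ at all times with $Y\ge\frac12|\ell|$.

At most $4N/\delta+1$ such steps follow $t_0$. One step increases the largest speed by at most $M$. Thus speeds and distances are uniformly bounded during these steps.

Pass to a subsequence along which, for each $j$, the mass outside $Q$ at time $t_0+j$ divided by $|\ell|$ has a limit in $[0,\infty]$. Redefine $t_1$ so that $t_1+1$ is the first time with a nonzero limit.

In the steps before $t_1$, the outside gas contributes only $o(|\ell|)$ to every sum of mass, momentum or spin. Each upper cell has mass at least a fixed multiple of $|\ell|$, so it lands within $o(1)$ of the square. Each lower cell has $u_y\ge-o(|\ell|)$. Therefore (6) holds up to $o(|\ell|)$, and the induction of Appendix C holds with additional errors $o(1)$. It follows that $t_1$ exists and satisfies $Y^{t_1+2}\ge\frac12|\ell|$.

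In the step at $t_1$, a mass of at least $c_2|\ell|$ leaves $Q$, for some fixed $c_2>0$. By assumption only $o(|\ell|)$ of it leaves sideways. By Section 4.4, the rest enters row $-1$ from a single lower cell. There it outweighs the older gas, whose mass is $o(|\ell|)$. By (8), a fixed fraction of it leaves the columns in the next step. This contradiction proves (c). ∎

## 5. Spin and the two streams

### 5.1 Star without spin

Drift alone does not cause ejection. The next result holds for all times and needs no smallness assumption.

**Theorem 6.** *Let $0<M\le1$. Consider a mirror-symmetric star in the two columns, with $0\le w_b\le k_b+\frac14$ in every occupied row. It never ejects gas, whatever its vertical velocities. In particular, this holds for each steady star of Lemma 1 with any drift $V$ added.*

*Proof.* We show that the condition on $w_b$ is preserved. For an occupied row $c$, put $z=Mq_c\le1$. Then $k_c\le\kappa+(1-\kappa)z$, so

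$$0\le w_c\le\omega(z):=\tfrac14+\kappa+(1-\kappa)z\le\tfrac54 .$$

Hence the gas stays in the columns, and (2) applies. Since $f\le\frac14$, we get $w'_b\le k'_b+\frac14$.

If row $c$ feeds row $b$, all of its gas goes to $b$ and to one adjacent row. Thus $k'_b\ge\kappa z$.

The function $f(\omega(z))+\kappa z$ is concave. It is positive at $z=0$, and also at $z=1$ because $\kappa>\frac5{16}$. Since $f$ is concave and $f(0)=0$, it follows that $f(w_c)+k'_b\ge0$. Averaging with the weights $P_{bc}$ gives $w'_b\ge0$. ∎

### 5.2 Fully contracted star

The first ejection in Theorem 4 need not be symmetric. Two opposite streams do appear in the fully contracted state described in [2].

**Proposition 7.** *Let $0<M\le1$. Place mass $\frac12$ in each cell $(\pm\frac12,0)$, with velocity $(-\sqrt M\,x,\ V+4\ell x)$. Suppose that $\ell>0$ is small and $|V|<2\ell$. After two steps, the ejected gas forms two streams, in the columns $x=\mp\frac32$, with masses*

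$$(2\ell\pm V)\left[\tfrac18M(1-\kappa\sqrt M)+O(\ell)\right]. \tag{9}$$

*They arrive with velocities $\mp\bigl(\tfrac12(\sqrt M-\kappa M),\,K\bigr)+O(\ell)$. Both are prograde and gravitationally bound. If $V=0$, the mass distribution is invariant under a half turn at all times.*

*Proof.* The right cell rises at speed $2\ell+V$, and the left cell sinks at speed $2\ell-V$. After one step, the cell $(-\frac12,1)$ contains only gas from the right cell. Its mass is $\frac14w(2\ell+V)$, and its velocity before gravity is $(-\frac12w,\,2\ell+V)$.

Gravity adds $(\frac12\kappa M,-K)+O(\ell)$. In the second step, the fraction $\frac12(w-\kappa M)+O(\ell)$ of this gas therefore enters the cells $(-\frac32,0)$ and $(-\frac32,1)$. The cell $(\frac12,-1)$ behaves in the opposite way, and the other four cells land between the columns. This gives (9) and the velocities.

The specific angular momentum of each stream about the origin is at least $\frac32K-O(\ell)>0$. Its specific kinetic energy is below $0.36M$. The depth of the potential in its cells exceeds $0.57M$, so it is bound.

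For $V=0$, the initial state is invariant under $(r,u)\mapsto(-r,-u)$, and this map commutes with (1). ∎

## 6. Summary and Discussion

We have derived the gas ejection that starts the spiral formation process of [2], for the whole mass range $0<M<1$. The four-cell star is stable between lattice rows. Its drift empties one row, its spin then violates the confinement bound (6), and gas escapes sideways before the center of gravity reaches the next row.

By (5), the first ejection occurs at time $(d^0-O(|\ell|))/|V|$. If the star recovers after each crossing, the same mechanism predicts one ejection per row, at intervals $1/|V|$. The published data are consistent with this prediction.

- In [2] the star forms at $t=153$ in rows 24 and 25, and the ejections end at $t=448$, $995$ and $1532$. The delay to the first is about half of the later intervals, as expected for a star born between two rows.
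- In [3], at $t=1360$, the star lies in the same columns but in rows 26 and 27. It has advanced by exactly two rows after two ejections.

Parts (a) and (b) of Theorem 4 apply to stars that differ only by a uniform velocity, which may be arbitrarily small. One never ejects gas and the other must. Newtonian gas dynamics cannot distinguish these two stars. In this regime the ejection is therefore an effect of the lattice, and it is not by itself evidence for such ejection in real galaxies or disks. This conclusion does not concern the heavier stars of [4] or the traffic-jam description of existing arms in [3].

Several parts of the full process remain unproved. We have not derived the collapse from random initial data, the winding of the streams into arms, or the later ejections in the presence of a disk. We have treated only stars that drift nearly along the midline between two columns. Finally, $\delta$ is not explicit, so the comparison above is a consistency check and does not certify that particular simulation.

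## Appendix A. Linearization about the steady star

**Smoothness.** The definitions in Section 2.3 give

$$\xi_b=X+(b-Y)\xi,\qquad F_b=U+(b-Y)F,\qquad \eta_b=V-(b-Y)h,$$

$$\Theta_b=\rho\theta+(b-Y)\Delta,\qquad \theta=h\xi+F+\ell/\rho .$$

The last equation is the identity $\ell=\mathrm E\Theta_b-\rho h\xi-\rho F$. The cell $(x,b)$ has mass $q_b(\frac12+2x\xi_b)$ and velocity

$$u_x=F_b-w_b(x-\xi_b),\qquad u_y=\eta_b+\Theta_b\frac{x-\xi_b}{\frac14-\xi_b^2}.$$

Hence $u_y=Y\alpha_0(x)$ in the lower row and $u_y=-(1-Y)\alpha_1(x)$ in the upper row. The functions $\alpha_b$ are smooth in $(\zeta,Y,\varepsilon)$ and equal $\beta$ on the steady curve. Since $0<\beta<1$ and $0<w_b<1$, nearby steps are confined.

Every mass arriving in row $b$ contains the factor $q_b$. After this factor is canceled, the new cell masses are smooth and equal $\frac12$ on the curve. So all new row variables are smooth, including at $Y=0$ and $Y=1$.

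**Even variables.** The reflection $x\mapsto-x$ fixes $(h,w_0,w_1)$ and reverses $(\xi,F,\Delta)$. Thus $J$ is block diagonal.

By (2) and (3), the even block has the eigenvalue $1-2\beta$ and the eigenvalues of $P\operatorname{diag}(1-2w_c)$. The matrix $P$ is stochastic and $0<w_c<1$, so all of them have modulus less than one.

**Odd variables.** Set $\varepsilon=0$ and work to first order. In row $c$,

$$u_y=\eta_c+4\Theta_cx,\qquad Z_x=(1-w_c)x+F_c+w_c\xi_c .$$

The fraction sent to row $b$ is $P_{cb}+4(2b-1)\Theta_cx$, and $q_cP_{cb}=q_bP_{bc}$.

Put $G_c=(1-w_c)\Theta_c$, and let a tilde denote a value after advection but before gravity. Then $\tilde\eta_b=(1-\beta)\eta_b$, and

$$\begin{aligned}
\xi'_b&=\sum_cP_{bc}(\xi_c+F_c)+(2b-1)\,\mathrm E[G]/q_b,\\
\tilde F_b&=\sum_cP_{bc}F_c-(2b-1)\,\mathrm E[w\Theta]/q_b,\\
\tilde\Theta_b+\tilde\eta_b\xi'_b&=\sum_cP_{bc}\bigl[\eta_c(\xi_c+F_c)+G_c\bigr]+(2b-1)\,\mathrm E[\eta G]/q_b .
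\end{aligned}$$

Gravity adds $\kappa Mq_{1-b}(\xi'_{1-b}-\xi'_b)$ to $\tilde F_b$. It adds the same amount, $\frac12M(1-\kappa)\rho\xi'$, to both $\tilde\Theta_b$.

Now subtract row 0 from row 1. The matrix $P$ multiplies differences by $1-\beta$, and $1/q_0+1/q_1=1/\rho$. With $\lambda=\kappa M$ and $\hat w=(1-Y)w_1+Yw_0$, we have

$$\mathrm E[w\Theta]=\rho(\bar w\theta+e\Delta),\qquad G_1-G_0=(1-\hat w)\Delta-e\rho\theta,\qquad \mathrm E[\eta G]=-\beta\rho(G_1-G_0).$$

Writing $\theta=\beta\xi+F$ and $H=(1-\beta)F-\bar w\theta-e\Delta$, we obtain

$$\begin{aligned}
\xi'&=\xi+F+H,\qquad F'=H-\lambda\xi',\\
\Delta'&=(1-2\beta)\bigl[(1-\hat w)\Delta-e\rho\theta\bigr]+\beta(1-\beta)(1-2Y)H .
\end{aligned}$$

The characteristic polynomial of this system is

$$\chi(z)=(z-z_0)\,p(z)-Az(z-1+\lambda)-B\bigl[(1+\beta-\lambda)z-(1-\beta)\bigr], \tag{A1}$$

where $p(z)=z^2-Tz+D$ and

$$T=(1-\lambda)(2-\beta-\bar w)-\beta\bar w,\qquad D=(1-\beta)(1-\bar w),$$

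$$z_0=(1-2\beta)(1-\hat w),\qquad A=-\beta(1-\beta)(1-2Y)e,\qquad B=(1-2\beta)\rho e^2 .$$

## Appendix B. Location of the eigenvalues

We show that all roots of (A1) lie in the open unit disk. First, $0<D<1$ and

$$p(1)=2\beta\bar w+\lambda(2-\beta-\bar w)>0,\qquad p(-1)=(2-\lambda)(2-\beta-\bar w)>0 .$$

So both roots of $p$ lie in the disk. By (4),

$$0\le A\le\beta^2(1-\beta)(1-4\rho),\qquad |B|\le|1-2\beta|\,\beta^2\rho(1-4\rho).$$

**Case $\beta\le\frac12$.** Put $\sigma=\beta^2(1-\beta)\le\frac18$. Then $B\ge0$, $A+B\le\sigma$ and $0\le z_0\le1-2\beta$.

On $|z|=1$, consider the ratios

$$\frac{|z-1+\lambda|}{|z-z_0|}\qquad\text{and}\qquad\frac{|(1+\beta-\lambda)z-(1-\beta)|}{|z-z_0|}.$$

Their squares are fractional linear in $\operatorname{Re}z$, so each is largest at $z=1$ or $z=-1$. There both ratios are at most 2. By Rouché's theorem, it suffices to show that $|p(z)|>2\sigma$ on the circle.

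From (4) and $0.52\beta^2\le\lambda\le0.131$ we get

$$p(1)\ge2.9\sigma,\qquad (1-D)^2\ge3.8\sigma,\qquad T>0.46 .$$

With $\tau=1-\operatorname{Re}z$,

$$|p(z)|^2=\bigl(p(1)-(1+D)\tau\bigr)^2+(1-D)^2\tau(2-\tau).$$

If $\tau\ge1$, this gives $|p|\ge T>2\sigma$. If $\tau\le1$, it gives

$$|p|^2\ge\max(2.9\sigma-2\tau,0)^2+3.8\sigma\tau\ge4.6\sigma^2>4\sigma^2 .$$

**Case $\beta>\frac12$.** Since $M<1$, we have $\beta<0.823$. We use the Jury criterion [9]. All roots of a real cubic $\chi=z^3+a_2z^2+a_1z+a_0$ lie in the open unit disk if

$$\chi(1)>0,\qquad \chi(-1)<0,\qquad |a_1-a_0a_2|<1-a_0^2 .$$

In this case $\bar w\ge0.48$, and

$$0\le-z_0\le2\beta-1,\qquad A\le0.149,\qquad 0\le-B\le0.028,$$

$$D\le0.52(1-\beta),\qquad -\beta\le T\le0.78 .$$

The first two conditions hold because

$$\chi(1)=(1-z_0)p(1)-A\lambda-B(2\beta-\lambda)\ge0.48-0.149>0,$$

$$\chi(-1)=-(2-\lambda)\bigl[(1+z_0)(2-\beta-\bar w)+A-B\bigr]<0 .$$

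The coefficients are

$$a_0=-z_0D+B(1-\beta),\qquad a_2=-T-z_0-A,$$

$$a_1=D+z_0T+A(1-\lambda)-B(1+\beta-\lambda).$$

The two terms of $a_0$ have opposite signs, and $(2\beta-1)(1-\beta)\le\frac18$. Hence $|a_0|\le0.065$. Also $|a_2|\le1.47$, and

$$-0.51\le a_1\le0.52(1-\beta)+\beta(2\beta-1)+0.201\le0.83 .$$

Therefore $|a_1-a_0a_2|<0.93<1-a_0^2$. This completes the proof of Proposition 2. ∎

## Appendix C. Estimates during the contraction

We prove Lemma 5 by induction over the confined steps. It holds at $t_0$ by Section 4.2. In a confined step, every velocity component has modulus at most one.

**Lower row.** The upper row has mass $Y=O(\delta)$, and $X$ and $U$ are $O(\delta)$. Hence $\xi_0$ and $F_0$ are $O(\delta)$.

The lower cells have $u_y\ge0$, and their total vertical momentum is at most $Y$. Their vertical velocities are thus $O(Y)$, both before and after the step.

Equation (1) now gives $w_0'=f(w_0)+M+O(\delta)$. The fixed point $\sqrt M$ is attracting, so the errors do not accumulate. This proves (i).

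**Upper row.** Let the upper cells $j=1,2$ have masses $Yn_j$, downward speeds $s_j$ and inward speeds $a_j$. Thus $n_1+n_2=1$, and confinement gives $0\le s_j,a_j\le1$.

The mass rising from the lower row is $V+Y\sum_jn_js_j$. Each lower cell sends at least the fraction $\frac12w-O(\delta)$ of its rising gas to each column.

Fix one upper cell. In units of $Y$, it receives from below a mass

$$I\ge\tfrac12w\sum_jn_js_j-O(\delta).$$

This gas has vertical speed $O(\delta)$ and inward speed at most $\frac12w+O(\delta)$.

The cell also receives the mass $n_j(1-s_j)\pi_j$ from upper cell $j$. Here $\pi_j=1-a_j$ for the cell itself, and $\pi_j=a_j$ for the other cell. Gravity adds $K+O(\delta)$ downward and $\frac12\kappa M+O(\delta)$ inward. The new downward speed is therefore

$$s'=K+\frac{\sum_jn_js_j(1-s_j)\pi_j}{I+\sum_jn_j(1-s_j)\pi_j}+O(\delta). \tag{C1}$$

This gives $s'\ge K-O(\delta)$ afresh at every step. It follows that $n'\ge I\ge\frac12wK-O(\delta)$. It remains to keep $s'$ below one.

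**Case $M\le0.95$.** Up to $O(\delta)$, the fraction in (C1) is at most

$$\max_{0\le s\le1}\frac{s(1-s)}{1-s+\frac12ws}=\bigl(1+\sqrt{w/2}\bigr)^{-2}.$$

The function $\frac12(1+\kappa)w^2+(1+\sqrt{w/2})^{-2}$ is convex in $w$. It equals 1 at $w=0$ and is below $0.99$ at $w=\sqrt{0.95}$. It is therefore below 1 for $0<M\le0.95$, and so $s'\le1-c_1$.

**Case $0.95<M<1$.** Here $0.6429<K<0.6768$ and $0.4873<\frac12w<\frac12$. In particular, $n_j\ge0.31$.

We first show that $a_j\le0.76$, which holds at $t_0$. Gas arriving from the other upper cell moves outward. The gas retained by the cell itself has mass at most $(1-K+O(\delta))(1-a)$. Using $(1-a)(a-\frac12w)\le\frac14(1-\frac12w)^2$, we get

$$a'\le\tfrac12\kappa M+\tfrac12w+\frac{(1-K)(1-\frac12w)^2}{2wK}+O(\delta)<0.76 .$$

Consequently $\bar\pi=\sum_jn_j\pi_j\le1-0.31\times0.24<0.926$.

By (C1), it suffices to show that $\sum_jn_j\psi_j(s_j)$ is negative and bounded away from zero, where

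$$\psi_j(s)=\pi_j(1-s)(s-1+K)-\tfrac12(1-K)ws .$$

For $s\ge K-O(\delta)$ we have $\psi_j'(s)\le0.072-0.157+O(\delta)<0$. Hence

$$\sum_jn_j\psi_j(s_j)\le K(1-K)\left[\bar\pi\left(2-\frac1K\right)-\frac w2\right]+O(\delta).$$

The bracket is at most $0.926\times0.523-0.487<-0.002$. This gives $s'\le1-c_1$ and proves (ii). ∎
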